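\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{The}{Theorem}[section]
\newtheorem{Prop}[The]{Proposition}
\newtheorem{Cor}[The]{Corollary}
\newtheorem{Lem}[The]{Lemma}
\theoremstyle{definition}
\newtheorem{Defs}[The]{Definitions}
\newtheorem{Not}[The]{Notation}
\newtheorem{Ex}[The]{Example}
\theoremstyle{remark}
\newtheorem{Rem}[The]{Remark}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\br}{{\boldsymbol{\rho}}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\al}{\alpha}
\newcommand{\om}{\varpi}
\newcommand{\ka}{\kappa}
\newcommand{\s}{\sigma}
\newcommand{\RR}{\Gamma}
\newcommand{\proj}{\operatorname{pr}}
\newcommand{\Newt}{\operatorname{Newt}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Standard monomials for all line bundles]{Standard monomials for all line bundles on desingularized Richardson varieties}
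\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Richardson varieties are desingularized by the general fibres $\RR$ of the last projections of Bott-Samelson varieties $Z$. For every reductive group, in every characteristic, and for every line bundle on $\RR$, nef or not, we obtain a basis of the space of sections by restricting standard monomials from $Z$. The monomials are indexed by integer arrays subject to an explicit min-plus rule, and a subword condition tells which of them survive on $\RR$.
\end{abstract}

\maketitle

\section*{Introduction}

Standard Monomial Theory (SMT) looks for combinatorial bases of spaces of sections that behave well under restriction to subvarieties. It goes back to Hodge for Grassmannians, and was built for general flag varieties by Lakshmibai, Seshadri and Littelmann (see \cite{Li}). It was carried over to Richardson varieties in \cite{LL,BL}, and to Bott-Samelson varieties in \cite{LM,LLM}. The line bundles in these works are all globally generated.

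Let $G$ be a connected reductive group over an algebraically closed field $\Bbbk$, with Borel subgroup $B$ and Weyl group $W$. A word $\bi=i_1\dots i_r$ in the simple reflections, not necessarily reduced, defines a Bott-Samelson variety $Z$ and a map $\proj_r:Z\to G/B$, whose image is a Schubert variety $X_w$. We study the fibre
\[
\RR=\proj_r^{-1}(wB),
\]
also called a brick manifold \cite{Es}. Each Richardson variety is desingularized by such a fibre, with $w=w_0$ \cite[\S1]{Ba}. The line bundles $L_\bm$ on $Z$ are indexed by $\bm\in\Z^r$. They are globally generated when $\bm\ge0$, and very ample when $\bm$ is \emph{regular}, that is, when all $m_j>0$ \cite{LT}.

Balan \cite[Theorem~0.1]{Ba} proved the following for $G=GL(n)$, $w=w_0$ and $\bm$ regular: the standard monomials of \cite{LM} that are nonzero on $\RR$ form a basis of $H^0(\RR,L_\bm)$, and they are recognized by certain subwords containing a reduced expression of $w_0$. He also gives a basis for $\bm\ge0$, notes that compatibility with $\RR$ can then fail, and asks about other types.

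We shall treat all groups and all $\bm\in\Z^r$. Two obstacles dictate the form of the result. Already for $GL(3)$ and $\bm\ge0$, there may be no basis of Pl\"ucker monomials compatible with $\RR$ (Example~\ref{ex-plucker}), so the monomials have to be changed. Moreover, when $\bm$ has negative entries, sections on $\RR$ need not extend to $Z$ (Example~\ref{ex-1221}).

We define \emph{standard tableaux} $T$ of any shape $\bm\in\Z^r$ by a min-plus recurrence and $2r$ linear inequalities. Each of them determines a subword $J(T)$ of $\bi$, and a \emph{standard monomial} $p_T\in H^0(Z,L_\bm)$, whose factors are taken from a finite set of sections independent of $\bm$. Call $T$ \emph{$w$-standard} if $J(T)$ contains a reduced expression of $w$. Let $L_\br$ be the pull-back by $\proj_r$ of the line bundle of weight $\rho$, and $p_w$ its extremal section attached to $w$, which has no zero on $\RR$.

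\begin{The}\label{main}
Let $G$, $\Bbbk$, $\bi$ and $\bm\in\Z^r$ be arbitrary. The standard monomials of shape $\bm$ form a basis of $H^0(Z,L_\bm)$, and the following holds.
\begin{enumerate}
\item We have $(p_T)_{|\RR}\neq0$ if and only if $T$ is $w$-standard, and the nonzero restrictions are linearly independent.
\item They form a basis of $H^0(\RR,L_\bm)$ if $L_\bm$ has no base point on $\RR$, in particular if $\bm\ge0$. When $(L_\bm)_{|\RR}$ is globally generated, the absence of base points on $\RR$ is also necessary.
\item In all cases, the sections $p_T/p_w^N$, with $T$ running over the $w$-standard tableaux of shape $\bm+N\br$, form a basis of $H^0(\RR,L_\bm)$ for every $N\ge N(\bm)$. Here $N(\bm)$ is the explicit integer of Notation~\ref{not-N}; it is zero if $\bm\ge0$.
\end{enumerate}
Moreover, every line bundle on $\RR$ is the restriction of some $L_\bm$.
\end{The}

The same basis is also compatible with all the subvarieties $\RR_J\subset\RR$ given by subwords, and with their unions (Theorem~\ref{compatible}). As an application, we get a basis of sections for every line bundle on every Richardson variety, including those given by non-dominant weights (Corollary~\ref{richardson}).

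The proof has three steps. It is carried out in positive characteristic, and characteristic zero follows by reduction.
\begin{enumerate}
\item We write sections on $Z$ as polynomials, and choose a basis whose Newton polytopes are as small as possible. Certain vertices of these polytopes are recorded by the standard tableaux.
\item We show that the Newton polytope decides whether a section vanishes on $\RR$, and we translate this into the subword condition. We then replace the basis by one made of monomials.
\item We extend sections from $\RR$ to $Z$, by first extending a high power with small poles and then applying a Frobenius splitting.
\end{enumerate}

Our concern is with $\RR$. The first step only prepares the ambient variety, and it owes much to earlier work. For $\bm\ge0$ and $\Bbbk=\mathbf C$, leading exponents of sections on $Z$ were described by Fujita \cite{Fu} by means of crystals. Our recurrence is a tropical form of the identity between generalized minors in \cite[Theorem~1.17]{FZ}, in the spirit of \cite{BZ,Ka}; the chains of intervals along which it is run appear in \cite{KKOP}; and half of our inequalities come from \cite{GK}. The property we require of Newton polytopes is a form of the valuative independence proved in characteristic zero in \cite{CMMM,BlL}. Since an open subset of $\RR$ is a cluster variety \cite{CG,GLS}, theta functions \cite{GHKK,CMMM} offer another approach to bases on $\RR$ in characteristic zero; those works do not study restriction from $Z$. Finally, Lemma~\ref{subword} is a set-theoretic version of Knutson's degenerations to subword complexes \cite{Kn1,Kn2}, and the third step builds on the use of splittings with poles, as in \cite{LT} and \cite[\S1.4]{BK}.

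Section~\ref{s-geom} gathers the geometry we need, and Section~\ref{s-tab} defines the tableaux. The three steps occupy Sections~\ref{s-Z}, \ref{s-van} and~\ref{s-basis}.

\section{Desingularized Richardson varieties and their ambient spaces}\label{s-geom}

We may assume that $G$ is semisimple and simply connected. We write $\al_i,\om_i,s_i$ ($i\in I$) for the simple roots, fundamental weights and simple reflections, $\rho=\sum\om_i$, and $u_i(x),y_i(t)$ for the root subgroups of $\al_i,-\al_i$. Let $B^-$ be the opposite Borel subgroup, and $U,U^-$ the unipotent radicals of $B,B^-$. The cells $C_v=BvB/B$ and $C^v=B^-vB/B$ have closures $X_v$ and $X^v$. An \emph{$i$-line} is a $G$-translate of $X_{s_i}$, and $\LL_\lambda$ is the line bundle on $G/B$ of degree $\langle\lambda,\al_i^\vee\rangle$ on $i$-lines. We set $[a,b]=\{a,\dots,b\}$ and $[r]=[1,r]$.

The variety $Z$ consists of the galleries $(F_0=eB,F_1,\dots,F_r)$ such that $F_{j-1}$ and $F_j$ lie on a common $i_j$-line. Let $\proj_j$ be the projection to $F_j$. Since $Z$ is a tower of $\PP^1$-bundles, it is smooth and projective, and its Picard group consists of the pairwise distinct bundles
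\[
L_\bm=\bigotimes_j\proj_j^*\LL_{m_j\om_{i_j}},\qquad\bm\in\Z^r.
\]
Thus $\proj_r^*\LL_\rho=L_\br$, where $\br$ has a $1$ at the last occurrence of each letter and $0$ elsewhere. The divisor $D_j=\{F_{j-1}=F_j\}$ satisfies
\begin{equation}\label{classD}
\OO(D_j)=\proj_j^*\LL_{\om_{i_j}}\otimes\proj_{j-1}^*\LL_{\al_{i_j}-\om_{i_j}}.
\end{equation}
Indeed, at the $j$th floor of the tower both sides have degree one on the fibres, and both restrict to the relative tangent bundle along the section $D_j$. For $J\subset[r]$, the intersection $Z_J=\bigcap_{j\notin J}D_j$ is the Bott-Samelson variety of the subword $J$.

We use two open affine spaces in $Z$. The first is $\Omega=Z\setminus\bigcup D_j$, with coordinates given by $F_j=u_{i_1}(x_1)\dot s_{i_1}\cdots u_{i_j}(x_j)\dot s_{i_j}B$. The second is $O$, with coordinates given by $F_j=y_{i_1}(t_1)\cdots y_{i_j}(t_j)B$. On $O$, the equation of $D_j$ is $t_j$.

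As in \cite[\S5]{Ba}, let $Y^v=\proj_r^{-1}(X^v)$. The \emph{strata} are the subvarieties $Y_J^v=Z_J\cap Y^v$. Note that $Y^v$ is empty unless $v\le w$, and that $Y^w=\RR$. We put $\RR_J=Y_J^w$.

\begin{Prop}\label{Yv}
For $v\le w$, the variety $Y^v$ is normal, irreducible, of codimension $\ell(v)$, and meets $\Omega$. The open set $\{p_w\neq0\}$ of $Z$ is the product of $\RR$ by an affine space. In particular, every line bundle on $\RR$ extends to $Z$.
\end{Prop}

\begin{proof}
The map $B^-\times Z\to G/B$, $(b,z)\mapsto b\proj_r(z)$, is smooth, because $\proj_r$ is $B$-equivariant and the Lie algebras of $B$ and $B^-$ span that of $G$. So $Y^v$ is normal of pure codimension $\ell(v)$, like $X^v$, and $\proj_r^{-1}(C^v)$ is dense in it. Let $U_v=U\cap vU^-v^{-1}$. The action map $U_v\times C^v\to vC^e$ is an isomorphism, hence so is
\[
U_v\times\proj_r^{-1}(C^v)\to\proj_r^{-1}(vC^e).
\]
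The target is open in $Z$, and $\Omega$ is dense and $U$-stable. Therefore $\proj_r^{-1}(C^v)$ is irreducible and meets $\Omega$. For $v=w$, the isomorphism reads $U_w\times\RR\cong\{p_w\ne0\}$.
\end{proof}

For $K\subset[r]$, let $V_K=\proj_r^{-1}(C^e)\setminus\bigcup_{j\notin K}D_j$. We write $Z^\circ=V_\emptyset$. This is the complement of the divisors $D_j$ and $Y^{s_i}$, and it contains the torus $\{t_1\cdots t_r\neq0\}$ of $O$.

\begin{Lem}\label{affine}
Let $K=[a,b]$, where either $b=a$, or $b=a+1$ and $i_a\neq i_b$. Then $V_K$ is affine.
\end{Lem}

\begin{proof}
Let $A$ be the variety of partial galleries $(F_0,\dots,F_{a-1})$, and $A'$ that of partial galleries $(F_b,\dots,F_r)$ with $F_r\in C^e$, consecutive terms being distinct in both cases. Both are affine spaces, since $U^-$ acts simply transitively on $C^e$. The projection $V_K\to A\times A'$ is proper. It is injective, since lines of different types meet in at most one point. Hence it is finite.
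\end{proof}

A Frobenius splitting, in characteristic $p$, is an additive map $\phi:\OO_Z\to\OO_Z$ such that $\phi(f^pg)=f\phi(g)$ and $\phi(1)=1$. It is \emph{compatible} with a subvariety if it preserves its ideal; it then induces a splitting of that subvariety.

\begin{Prop}\label{split}
In characteristic $p>0$, the formula $\phi(\sum\lambda_ct^c)=\sum\lambda_{pc}^{1/p}t^c$ defines a splitting of $Z$ compatible with every $Y^v$.
\end{Prop}

\begin{proof}
The anticanonical bundle is $L_\br(\sum D_j)$ \cite[Proposition~2.2.2]{BK}. It thus has a section $\xi$ with zero set $Z\setminus Z^\circ$, equal to $t_1\cdots t_r\,\partial_{t_1}\wedge\dots\wedge\partial_{t_r}$ on $O$. Then $\xi^{p-1}$ defines the stated splitting \cite[\S1.3]{BK}, and this splitting is compatible with the zero set of $\xi$ \cite[Theorem~1.4.10]{BK}. Compatibility passes to intersections and irreducible components \cite[Proposition~1.2.1]{BK}. This settles the case $\ell(v)=1$. If $\ell(v)\ge2$, then $v$ covers two distinct elements $v_1,v_2$, and $Y^v$, if nonempty, is a component of $Y^{v_1}\cap Y^{v_2}$ by Proposition~\ref{Yv}.
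\end{proof}

For a power $q$ of $p$, we denote by $\phi_q$ the corresponding iterate of $\phi$. It acts on rational functions, and induces a map $L^q\to L$ for each line bundle $L$.

\begin{Rem}\label{reduction}
The variety $Z$, its strata, its line bundles and the chart $O$ are defined over $\Z$. Fix $\bm$ and a union $S$ of strata. After inverting finitely many primes, the map $H^0(Z,L_\bm)\to H^0(S,L_\bm)$, its kernel, its cokernel and the base locus of $L_\bm$ commute with base change, and an echelon basis of the kernel keeps its leading monomials. It is therefore enough to prove Theorems~\ref{values} and~\ref{extension} in positive characteristic.
\end{Rem}

\section{Standard tableaux of arbitrary shape}\label{s-tab}

\begin{Defs}
Let $\bm\in\Z^r$. Consider integers $T_i[a,b]$, for $i\in I$ and $1\le a\le b\le r$, and let $T_i$ be zero on the empty interval. Put
\[
\bm_i[a,b]=\sum_{j\in[a,b],\ i_j=i}m_j,\qquad
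\widehat T_i[a,b]=-\sum_{h\neq i}\langle\al_h,\al_i^\vee\rangle\,T_h[a,b].
\]
We say that $T$ is a \emph{tableau of shape $\bm$} if the following two rules hold.
\begin{enumerate}
\item[(T1)] $T_i[a,b]=T_i[a+1,b]$ if $i_a\neq i$, and $T_i[a,b]=T_i[a,b-1]$ if $i_b\neq i$.
\item[(T2)] If $a<b$ and $i_a=i_b=i$, then
\begin{multline*}
T_i[a,b-1]+T_i[a+1,b]\\
=\min\bigl(T_i[a,b]+T_i[a+1,b-1],\ \bm_i[a,b-1]+\widehat T_i[a,b]\bigr).
\end{multline*}
\end{enumerate}
The shape is regarded as part of the tableau. For $j\in[r]$ and $i=i_j$, set
\[
o_j(T)=T_i[j,j],\qquad
\delta_j(T)=\bm_i[j,r]+\widehat T_i[j,r]-T_i[j,r]-T_i[j+1,r].
\]
The tableau is \emph{standard} if $o_j(T)\ge0$ and $\delta_j(T)\ge0$ for every $j$. In this case we put
\[
J(T)=\{j\mid\delta_j(T)=0\},
\]
and call $T$ \emph{$v$-standard} if the subword $J(T)$ contains a reduced expression of $v$.
\end{Defs}

By (T1), a tableau amounts to one triangular array for each letter of $\bi$.

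\begin{Ex}
Let $G=SL(2)$. Place the points $0,1,\dots,r,\infty$ on a circle, and draw noncrossing chords, possibly repeated, so that $m_j$ of them end at $j$ for each $j\in[r]$. Let $T[a,b]$ count the chords with both ends in $[a-1,b]$. This is a standard tableau: (T2) says that if some chord joins $a-1$ to $b$, then no chord crosses it.
\end{Ex}

An ordering $\s=(\s_1,\dots,\s_r)$ of $[r]$ is \emph{connected} if each initial segment $K_n=\{\s_1,\dots,\s_n\}$ is an interval. A \emph{switch} exchanges two connected orderings
\begin{equation}\label{switch}
\s=(\tau,a,b,\tau'),\qquad\s'=(\tau,b,a,\tau'),
\end{equation}
where $a<b$ and $\tau$ is an ordering of $[a+1,b-1]$, possibly empty. Any two connected orderings of an interval $[a,b]$ are linked by switches. Indeed, this holds by induction among those ending with $a$, and among those ending with $b$, and one switch joins the two classes.

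For $\s$ connected, let $c_\s(T)\in\Z^r$ have $T_i(K_n)-T_i(K_{n-1})$ in position $\s_n$, where $i=i_{\s_n}$. For $\s=(r,\dots,1)$ we simply write $c(T)$. With $c=c(T)$, we have
\begin{equation}\label{delta}
\delta_j(T)=\bm_{i_j}[j,r]-c_j-\sum_{l>j}c_l\langle\al_{i_l},\al_{i_j}^\vee\rangle.
\end{equation}

\begin{Lem}\label{determined}
For any connected $\s$, a tableau of given shape is determined by $c_\s(T)$.
\end{Lem}

\begin{proof}
By (T1), $c_\s(T)$ gives the values of $T$ on the initial segments of $\s$. In a switch, (T1) and (T2) express the values on either of $[a,b-1]$, $[a+1,b]$ through those on the other one, on $[a+1,b-1]$ and on $[a,b]$. Finally, every interval is an initial segment of some connected ordering.
\end{proof}

\begin{Defs}\label{deletion}
Suppose that $o_j(T)=0$. Remove the $j$th letter from $\bi$, and add $m_j$ to the entry of $\bm$ at the previous occurrence of that letter, if there is one; the new shape is that of $(L_\bm)_{|D_j}$. The \emph{deletion} $T\setminus j$ is the tableau of this shape such that
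\[
(T\setminus j)_i(K\setminus\{j\})=T_i(K)\quad\text{for all $i$ and all intervals }K\ni j.
\]
It is unique by Lemma~\ref{determined}, whose proof computes it, and it exists by Proposition~\ref{bijection} below.

A standard tableau is \emph{standard on $Y_J^v$} if the positions outside $J$ can be deleted one after the other, from right to left, and the result is $v$-standard. It is standard on a union of strata if it is standard on one of them.
\end{Defs}

\section{Newton polytopes of sections}\label{s-Z}

In this section, $\Bbbk$ has characteristic $p>0$. A line bundle $L$ on $Z$ has a trivialization over $O$, unique up to a scalar. So
\[
M(L)=H^0(Z^\circ,L)
\]
is a well-defined subspace of $\Bbbk[t_1^{\pm1},\dots,t_r^{\pm1}]$, and $M(L)=t_j^nM(L(-nD_j))$. We denote by $\Newt(f)$ the convex hull of the exponents of $f$. An ordering $\s$ of $[r]$ gives a lexicographic order $\le_\s$ on $\Z^r$, in which position $\s_1$ is compared first. Let $\nu_\s(f)$ be the smallest exponent of $f\neq0$, and let $\nu=\nu_{(r,\dots,1)}$.

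A basis $\Theta$ of $M(L)$ is \emph{adapted} if $\Newt(\theta)\subset\Newt(f)$ whenever $\theta\in\Theta$ occurs in the expansion of $f$. Each $\nu_\s$ is then injective on $\Theta$, since otherwise a combination of two basis elements would lose their common smallest vertex. Hence $\nu_\s(f)$ is the smallest of the $\nu_\s(\theta)$, for $\theta$ occurring in $f$.

\begin{Lem}
The space $M(L)$ has an adapted basis.
\end{Lem}

\begin{proof}
For a lattice polytope $P$, let $M_P=\{f\in M(L)\mid\Newt(f)\subset P\}$, and choose a complement $E_P$ to $\sum_{Q\subsetneq P}M_Q$ in $M_P$. Then $M_P=\sum_{Q\subset P}E_Q$, so it suffices to show that the sum of all the $E_P$ is direct.

Consider a nontrivial relation $\sum f_P=0$ with $f_P\in E_P$, and let $P_0$ be maximal such that $f_0=f_{P_0}\neq0$. For each power $q$ of $p$,
\[
f_0=\phi_q(f_0^q)=-\sum_{P\neq P_0}\phi_q(f_0^{q-1}f_P).
\]
The exponents of a nonzero term on the right are lattice points of $(1-\frac1q)P_0+\frac1qP$. For $q$ large they lie in $P_0$. Since $P\not\supset P_0$, some linear form has a larger minimum on $P$ than on $P_0$, so they also avoid a face of $P_0$. Thus $f_0\in\sum_{Q\subsetneq P_0}M_Q$, a contradiction.
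\end{proof}

\begin{Lem}\label{restrict}
Setting $t_j=0$ maps the elements of $M(L)$ having no negative power of $t_j$ onto $M(L_{|D_j})$. The elements of an adapted basis that have order zero along $D_j$ are mapped to an adapted basis. Moreover, each $\nu_\s$ takes all values in $\Z^r$ on $M(L)$.
\end{Lem}

\begin{proof}
The map is the restriction of sections from $V_{\{j\}}$ to its closed subvariety $D_j^\circ$, so it is onto by Lemma~\ref{affine}. Its source and its kernel are spanned by elements of any adapted basis, so we do get a basis. This basis is adapted, because inclusions of Newton polytopes persist on their faces $c_j=0$. The last assertion follows by induction on $r$, on applying the first one to the bundles $L(-nD_{\s_1})$.
\end{proof}

From now on, $L=L_\bm$.

\begin{Lem}\label{key}
Let $\s,\s'$ be as in \eqref{switch}, and $c\in\Z^r$. If $i_a\neq i_b$, set $\epsilon=0$. If $i_a=i_b=i$, set
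\[
\gamma=\bm_i[a,b-1]-\sum_{a<j<b}c_j\langle\al_{i_j},\al_i^\vee\rangle,\qquad
\epsilon=\max(0,c_a+c_b-\gamma).
\]
Let $c'$ be obtained from $c$ by adding $\epsilon$ to $c_a$ and subtracting it from $c_b$. Then $c'$ is the largest value of $\nu_{\s'}(f)$, for the order $\le_{\s'}$, among the $f\in M(L)$ such that $\nu_\s(f)=c$.
\end{Lem}

\begin{proof}
Apply Lemma~\ref{restrict} to the positions of $\tau$ in turn, taking each time the coefficient of $t_j^{c_j}$. This replaces $Z$ by $\bigcap_{a<j<b}D_j$, and $L$ by the restriction of $L(-\sum_{a<j<b}c_jD_j)$. So we may assume that $b=a+1$. When $i_a=i_b$, formula \eqref{classD} shows that $\gamma$ is the degree of the new $L$ on the curves along which only $F_a$ moves. By Lemma~\ref{restrict} again, each line bundle on $Z''=D_a\cap D_b$ has a section over $(Z'')^\circ$ whose smallest exponent for $\tau'$ is $(c_j)_{j\neq a,b}$. Call such a section \emph{suitable}.

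\emph{Case 1: $i_a\neq i_b$.} If $\nu_\s(f)=c$, then $c$ is an exponent of $f$, so $\nu_{\s'}(f)\le_{\s'}c$. By Lemma~\ref{affine}, a suitable section of $L(-c_aD_a-c_bD_b)$ extends to a section $g$ over $V_{\{a,b\}}$. Then $f=t_a^{c_a}t_b^{c_b}g$ satisfies $\nu_\s(f)=\nu_{\s'}(f)=c$.

\emph{Case 2: $i_a=i_b$.} Forgetting $F_a$ gives a $\PP^1$-bundle $\psi:Z\to Z_{[r]\setminus\{a\}}$, with sections $D_a$ and $D_b$. In the charts $O$, it replaces $t_a,t_b$ by $z=t_a+t_b$.

Suppose that $\nu_\s(f)=c$. The generic fibre of $\psi$ has coordinate $t_a$. Its point at infinity lies in $Z^\circ$, and the trivializing section of $L$ has order $\gamma$ there. Hence, after the substitution $t_b=z-t_a$, the rational function $f$ has degree at most $\gamma$ in $t_a$. Let $f_0$ be the sum of the terms of $f$ that have degree $c_a+c_b$ in $(t_a,t_b)$ and degree $c_j$ in each other $t_j$. The substitution respects these degrees, so, expanding in powers of $t_a^{-1}$, we see that $f_0$ obeys the same bound. This means that $z^\epsilon$ divides $f_0$. The largest exponent of $t_b$ in $f_0$ is $c_b$, so the smallest one is at most $c_b-\epsilon$. Therefore $\nu_{\s'}(f)\le_{\s'}c'$.

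It remains to attain this bound. The divisor $D'=\{F_{a-1}=F_b\}$ has equation $z$ on $O$, and is a pull-back by $\psi$. The bundle
\[
L'=L(-c_aD_a-(c_b-\epsilon)D_b-\epsilon D')
\]
has degree $\gamma-c_a-c_b+\epsilon\ge0$ on the fibres. Now $V=V_{\{a,b\}}$ is the preimage under $\psi$ of an affine open set, by Lemma~\ref{affine}. So $V\cap D_a$ is affine and $H^1(V,L'(-D_a))=0$. A suitable section of $L'$ therefore extends to $V\cap D_a$, and then to a section $g$ over $V$. The element $f=t_a^{c_a}t_b^{c_b-\epsilon}(t_a+t_b)^\epsilon g$ of $M(L)$ satisfies $\nu_\s(f)=c$ and $\nu_{\s'}(f)=c'$.
\end{proof}

\begin{Prop}\label{bijection}
An adapted basis of $M(L_\bm)$ can be indexed as $(\theta_T)$, with $T$ running over the tableaux of shape $\bm$, so that $\nu_\s(\theta_T)=c_\s(T)$ for all connected $\s$. The order of $\theta_T$ along $D_j$ is $o_j(T)$. If it is zero, then $T\setminus j$ exists, and is the tableau of $(\theta_T)_{|D_j}$.
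\end{Prop}

\begin{proof}
Let $\theta$ be a basis element, consider a switch \eqref{switch}, and put $c=\nu_\s(\theta)$. Take $f$ attaining the maximum in Lemma~\ref{key}. Then $\theta$ occurs in $f$, so $\nu_{\s'}(\theta)\ge_{\s'}c'$. By maximality, $\nu_{\s'}(\theta)=c'$.

For an interval $K$, choose a connected $\s$ having $K$ as an initial segment, and put
\[
T_i(K)=\sum_{j\in K,\ i_j=i}\nu_\s(\theta)_j.
\]
This depends only on the ordering of $K$ and is unchanged by switches inside $K$, so it is well defined. Rule (T1) follows by ordering $[a,b]$ with $a$, or $b$, last. For (T2), put $n=T_i[a+1,b-1]$. In the notation of Lemma~\ref{key},
\begin{gather*}
T_i[a,b-1]=n+c_a,\qquad T_i[a+1,b]=n+c_b-\epsilon,\\
T_i[a,b]=n+c_a+c_b,\qquad\bm_i[a,b-1]+\widehat T_i[a,b]=2n+\gamma.
\end{gather*}
So (T2) is the identity $c_a+c_b-\epsilon=\min(c_a+c_b,\gamma)$. Thus $T$ is a tableau, and $c_\s(T)=\nu_\s(\theta)$. As $\nu$ maps the basis bijectively onto $\Z^r$, Lemma~\ref{determined} shows that $\theta\mapsto T$ is bijective. The last two assertions follow from Lemma~\ref{restrict}, by using orderings that begin with $j$.
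\end{proof}

We now bring in the subvarieties $Y^v$, which do not meet the chart $O$ when $v\neq e$.

\begin{Lem}\label{monomial}
Let $f,g\in M(L)$ satisfy $\Newt(g)\subset\Newt(f)$. If $f$ is regular on $\Omega$, then so is $g$. If moreover $f$ vanishes on $Y^v\cap\Omega$, then so does $g$.
\end{Lem}

\begin{proof}
Let $v\le w$. A saturated chain from $e$ to $v$ gives normal varieties $Z=S_0\supset\dots\supset S_n=Y^v$, each a divisor in the preceding one. After choosing uniformizers, the successive orders of vanishing define a valuation $\mu$ of $\Bbbk(Z)$, with values in $\Z^n$ ordered lexicographically, and with centre $Y^v$.

We claim that $p\,\mu(\phi(h))\ge\mu(h)$ for all $h\neq0$. Write $h=\pi^{pd+d'}h_0$, where $\pi$ is the uniformizer along $S_1$, $h_0$ is a unit there, and $0\le d'<p$. Then $\phi(h)=\pi^d\phi(\pi^{d'}h_0)$. The claim is clear if the second factor vanishes on $S_1$, which is the case when $d'>0$ by Proposition~\ref{split}. Otherwise $d'=0$, and we apply induction on $n$ to the induced splitting of $S_1$.

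If $c$ is an exponent of $f$, then $\phi_q(t^{-c}f)$ is a nonzero constant for $q$ large. The claim gives $\mu(t^c)\ge\mu(f)$. By convexity this holds for all lattice points $c$ of $\Newt(f)$, so $\mu(g)\ge\mu(f)$. Taking $v=s_i$ gives the first assertion, and then the general case gives the second.
\end{proof}

Trivializing $L$ over $\Omega$, we identify $H^0(\Omega,L)$ with $\Bbbk[x_1,\dots,x_r]$. The \emph{top monomial} of a polynomial in $x$ is its largest monomial for the lexicographic order in which the exponent of $x_r$ is compared first, then that of $x_{r-1}$, and so on.

\begin{Lem}\label{top}
If $f\in H^0(\Omega,L)$ and $\nu(f)=c(T)$, then the top monomial of $f$ is $x^{\delta(T)}$.
\end{Lem}

\begin{proof}
Put $c=c(T)$. By \eqref{classD} and \eqref{delta}, $\delta_j(T)$ is the degree of $L(-\sum_{l\ge j}c_lD_l)$ on the curve $Z_{\{j\}}$. Let $\Omega'$ be the cell of the word $i_1\dots i_{r-1}$. The part of $Z$ above it is $\Omega'\times\PP^1$, where $D_r=\{x_r=\infty\}$ and $L\cong\OO(m_rD_r)$. Since $f$ has order $c_r$ along $D_r$, its degree in $x_r$ is $m_r-c_r=\delta_r(T)$. Its leading coefficient is the restriction of $f$ to $D_r$, as a section of $L(-c_rD_r)$. We conclude by induction on $r$.
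\end{proof}

\begin{Prop}\label{basisZ}
The $\theta_T$ with $T$ standard form a basis of $H^0(Z,L_\bm)$.
\end{Prop}

\begin{proof}
By Lemma~\ref{monomial}, $H^0(\Omega,L)$ is spanned by some of the $\theta_T$. The map $c\mapsto\delta$ given by \eqref{delta} is a bijection of $\Z^r$, so by Lemma~\ref{top} these are exactly the $\theta_T$ with $\delta(T)\ge0$. A combination of them extends to $Z$ if and only if it has no negative power of any $t_j$, that is, if and only if all its terms satisfy $o_j(T)\ge0$ for all $j$.
\end{proof}

\section{Standard monomials and their vanishing on $\RR$}\label{s-van}

\begin{Lem}\label{subword}
Let $J\subset[r]$ and $v\in W$. The following are equivalent:
\begin{enumerate}
\item the subword $J$ contains no reduced expression of $v$;
\item some nonzero polynomial vanishing on $Y^v\cap\Omega$ has a top monomial that involves no $x_j$ with $j\in J$.
\end{enumerate}
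\end{Lem}

\begin{proof}
We use induction on $r$, the case $r=0$ being clear. Let $J'=J\setminus\{r\}$ and $v^-=\min(v,vs_{i_r})$. Other primes refer to the word $i_1\dots i_{r-1}$. Put $\overline Y=Y^v\cap(\Omega'\times\PP^1)$. By Proposition~\ref{Yv}, $Y^v\cap\Omega$ is dense in $\overline Y$. The intersection of $\overline Y$ with $\{x_r=\infty\}$ is $(Y')^v\cap\Omega'$. Its image in $\Omega'$ is $(Y')^{v^-}\cap\Omega'$, because $X^{v^-}$ is the union of the $i_r$-lines that meet $X^v$.

\emph{Case 1: $r\in J$.} A polynomial as in (2) does not involve $x_r$, and it vanishes on $\overline Y$ if and only if it vanishes on the image of $\overline Y$. So (2) for $(J,v)$ is equivalent to (2) for $(J',v^-)$. The same is true of (1), by the subword property of the Bruhat order.

\emph{Case 2: $r\notin J$.} We show that (2) for $(J,v)$ is equivalent to (2) for $(J',v)$. If $g$ vanishes on $Y^v\cap\Omega$, then its homogenization in $x_r$ vanishes on $\overline Y$, so its leading coefficient vanishes on $(Y')^v\cap\Omega'$. Conversely, the values at $x_r=\infty$ of the homogeneous equations of $\overline Y$ form an ideal with zero set $(Y')^v\cap\Omega'$. So if $g'\neq0$ vanishes on this set, a power of $g'$ is the leading coefficient of a polynomial vanishing on $Y^v\cap\Omega$.
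\end{proof}

The characteristic is again arbitrary. For a union $S$ of strata, possibly empty, let $I_\bm(S)\subset H^0(Z,L_\bm)$ be the space of sections that vanish on $S$.

\begin{The}\label{values}
The values of $\nu$ on $I_\bm(S)\setminus\{0\}$ are the vectors $c(T)$, where $T$ runs over the standard tableaux of shape $\bm$ that are not standard on $S$.
\end{The}

\begin{proof}
By Remark~\ref{reduction}, we may work in characteristic $p$. We show that the corresponding $\theta_T$ span $I_\bm(S)$. For $S$ empty, this is Proposition~\ref{basisZ}. By taking intersections, it is then enough to treat $S=Y_J^v$. By Lemma~\ref{restrict} and Proposition~\ref{bijection}, the nonzero restrictions of the $\theta_T$ to $Z_J$ are distinct elements of an adapted basis, and their tableaux are obtained by deletion. So we may assume that $S=Y^v$.

By Lemma~\ref{top}, a nontrivial combination of $\theta_T$'s with $T$ $v$-standard has top monomial $x^{\delta(T)}$ for one such $T$. By Lemma~\ref{subword}, it does not vanish on $Y^v$.

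Now let $T$ be standard but not $v$-standard. Take the polynomial given by Lemma~\ref{subword} for $J(T)$. For $q$ large, multiplying it by a monomial gives a section $h\in H^0(\Omega,L_\bm^q)$ that vanishes on $Y^v\cap\Omega$ and has top monomial $x^{q\delta(T)}$. By Lemma~\ref{top} and \eqref{delta}, $\nu(h)=q\,c(T)$. Thus $f=\phi_q(h)$ is a section of $L_\bm$ over $\Omega$ with $\nu(f)=c(T)$, and it vanishes on $Y^v\cap\Omega$ by Proposition~\ref{split}. Since $\theta_T$ occurs in $f$, Lemma~\ref{monomial} shows that $\theta_T$ vanishes on $Y^v$.
\end{proof}

We can now construct the monomials. Tableaux are added entry by entry, and so are their shapes; the sum need not be a tableau. Let $\Sigma(T)$ be the set of pairs $(J,v)$ such that $T$ is standard on $Y_J^v$. We shall use three facts.
\begin{enumerate}
\item[(a)] $\Sigma(2T)=\Sigma(T)$, because all the definitions are homogeneous.
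\item[(b)] If $T'$, $T''$ and $T'+T''$ are standard, then $\Sigma(T'+T'')\subset\Sigma(T')\cap\Sigma(T'')$. This follows from Theorem~\ref{values} by multiplying sections.
\item[(c)] The linear form $|T|=\sum_j(o_j(T)+\delta_j(T))$ is positive on nonzero standard tableaux. Indeed, if $|T|=0$, then $\theta_T$ (in any positive characteristic) vanishes nowhere, so $\bm=0$ and $T=0$.
\end{enumerate}
A nonzero standard tableau $T$ is called a \emph{column} if it is not a sum $T'+T''$ of nonzero standard tableaux with $\Sigma(T)=\Sigma(T')\cap\Sigma(T'')$.

\begin{Lem}\label{columns}
There are finitely many columns. Every standard tableau can be written $T=\ka_1+\dots+\ka_n$, where the $\ka_l$ are columns and $\Sigma(T)=\bigcap_l\Sigma(\ka_l)$ if $T\neq0$.
\end{Lem}

\begin{proof}
The second assertion follows from (c). For the first, fix in each relation (T2) a term that attains the minimum. The standard tableaux of all shapes obeying this choice are the lattice points of a rational polyhedral cone, so they form a finitely generated monoid. Suppose that a nonzero generator $H$ occurs at least twice in an expression of $T$, and put $T'=T-H$. Then $2T'=T+(T-2H)$, so by (a) and (b),
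\[
\Sigma(T')=\Sigma(2T')\subset\Sigma(T)\subset\Sigma(T')\cap\Sigma(H).
\]
Hence $T$ is not a column. So each of the finitely many cones contains finitely many columns.
\end{proof}

\begin{Defs}
Fix the trivializations of the $L_\bm$ over $O$ multiplicatively. Let $\ka$ be a column of shape $\bm$, and $S$ the union of the strata on which it is not standard. We define $p_\ka$ to be the element of the reduced echelon basis of $I_\bm(S)\subset\Bbbk[t_1,\dots,t_r]$ such that $\nu(p_\ka)=c(\ka)$; it exists by Theorem~\ref{values}.

Number the columns. For a standard tableau $T$, take the decomposition in Lemma~\ref{columns} whose vector of multiplicities is lexicographically largest. The \emph{standard monomial} of $T$ is $p_T=p_{\ka_1}\cdots p_{\ka_n}$.
\end{Defs}

\begin{The}\label{compatible}
For every $\bm\in\Z^r$, the standard monomials of shape $\bm$ form a basis of $H^0(Z,L_\bm)$. For every union $S$ of strata, $(p_T)_{|S}\neq0$ if and only if $T$ is standard on $S$, and the nonzero restrictions are linearly independent.
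\end{The}

\begin{proof}
We have $\nu(p_T)=c(T)$, so the $p_T$ form a basis by Theorem~\ref{values}. If $T$ is not standard on a stratum, then neither is one of its columns, and $p_T$ vanishes there. So the $p_T$ with $T$ not standard on $S$ lie in $I_\bm(S)$. By Theorem~\ref{values}, their number is the dimension of $I_\bm(S)$, so they span it.
\end{proof}

The case $S=\RR$ is Theorem~\ref{main}(1). It cannot be achieved with Pl\"ucker monomials, however they are chosen.

\begin{Ex}\label{ex-plucker}
Let $G=GL(3)$, $\bi=121112$ and $\bm=(0,0,1,1,0,0)$. View flags as pairs consisting of a point and a line of $\PP^2$. The points $P,P'$ of $F_3,F_4$ are arbitrary on $Z$, so the nine Pl\"ucker monomials $p_a(P)p_b(P')$ are linearly independent. On $\RR$, each of $P,P'$ is still arbitrary, so none of these monomials vanishes identically. But $P$, $P'$ and $[0:0:1]$ are collinear there, so $p_1(P)p_2(P')=p_2(P)p_1(P')$ on $\RR$.
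\end{Ex}

\section{Basis of $H^0(\RR,L_\bm)$}\label{s-basis}

We say that a line bundle $L$ on $Z$ has the \emph{extension property} if the restriction map $H^0(Z,L)\to H^0(\RR,L)$ is surjective.

\begin{Lem}\label{root}
In characteristic $p$, let $s\in H^0(\RR,L)$. Suppose that, for some power $q$ of $p$, the restriction of $s^q$ to $\RR\cap\Omega$ extends to a section $h\in H^0(\Omega,L^q)$ whose pole along each $D_j$ has order less than $q$. Then $s$ extends to $Z$.
\end{Lem}

\begin{proof}
The section $\phi_q(h)$ is regular on $\Omega$ and has no negative power of any $t_j$, so it is regular on $Z$. Since $\phi$ is compatible with $\RR$, it restricts to $s$ on the dense subset $\RR\cap\Omega$.
\end{proof}

\begin{The}\label{extension}
Let $L$ be a line bundle on $Z$.
\begin{enumerate}
\item If $L$ has no base point on $\RR$, then it has the extension property.
\item If $L$ has the extension property, then so does $L(-D)\otimes L_\br$, for every sum $D$ of distinct divisors $D_j$ (possibly $D=0$).
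\end{enumerate}
\end{The}

\begin{proof}
By Remark~\ref{reduction}, we may work in characteristic $p$.

(1) By assumption, $R=\bigoplus_{n\ge0}H^0(\RR,L^n)$ is a finite module over the symmetric algebra of $H^0(Z,L)$. Choose finitely many homogeneous generators. They extend from $\RR\cap\Omega$ to the affine space $\Omega$, with poles of order at most some $d$ along the $D_j$. Every homogeneous element of $R$ then has such an extension, with the same $d$. Apply Lemma~\ref{root} with $q>d$.

(2) Put $L'=L(-D)\otimes L_\br$. A section of $L'$ on $\RR$ has the form $p_ws$, with $s\in H^0(\RR,L(-D))\subset H^0(\RR,L)$. Let $f\in H^0(Z,L)$ extend $s$. By Proposition~\ref{Yv}, the open set $\{p_w\neq0\}$ is the product of the smooth variety $\RR$ by an affine space, so $L(-D)$ is pulled back from $\RR$ there. Hence $s$ extends to this open set as a section of $L(-D)$, and for $q$ large, $p_w^qs$ extends to a section $g$ of $L(-D)\otimes L_\br^q$ on $Z$. Now $h=f^{q-1}g$ is a global section of $(L')^q((q-1)D)$, and it restricts to $(p_ws)^q$. By Lemma~\ref{root}, $p_ws$ extends.
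\end{proof}

\begin{Not}\label{not-N}
Let $j^+$ be the first position after $j$ carrying the letter $i_j$, or $r+1$ if there is none. Put $d_{r+1}=0$ and, for $j=r,\dots,1$,
\[
d_j=\max\Bigl(0,\ -m_j-d_{j^+}-\sum_{j<l<j^+}d_l\langle\al_{i_l},\al_{i_j}^\vee\rangle\Bigr).
\]
We set $N(\bm)=\max_jd_j$.
\end{Not}

\begin{proof}[Proof of Theorem~\ref{main}]
The basis on $Z$ and part (1) are given by Theorem~\ref{compatible}, and the last sentence by Proposition~\ref{Yv}. It follows that the $w$-standard monomials of shape $\bm$ form a basis of $H^0(\RR,L_\bm)$ exactly when $L_\bm$ has the extension property. Theorem~\ref{extension}(1) then gives the sufficiency in (2). Conversely, if $(L_\bm)_{|\RR}$ is globally generated and its sections extend, then $L_\bm$ has no base point on $\RR$.

For (3), formula \eqref{classD} gives $L_\bm(\sum d_jD_j)=L_\bn$, where
\[
n_j=m_j+d_j+d_{j^+}+\sum_{j<l<j^+}d_l\langle\al_{i_l},\al_{i_j}^\vee\rangle\ge0.
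\]
So $L_\bn$ is globally generated and has the extension property. If $N\ge N(\bm)$, then $\sum d_jD_j$ is a sum of $N$ divisors $D$ as in Theorem~\ref{extension}(2). Applying that statement $N$ times, we find that $L_{\bm+N\br}$ has the extension property. It remains to divide by $p_w^N$, which has no zero on $\RR$.
\end{proof}

\begin{Cor}
For every $\bm\in\Z^r$, the dimension of $H^0(\RR,L_\bm)$ and the rank of the restriction map from $Z$ are independent of the characteristic. This map is surjective if and only if the shapes $\bm$ and $\bm+N(\bm)\br$ have equally many $w$-standard tableaux.\qed
\end{Cor}

\begin{Ex}\label{ex-1221}
Let $G=SL(3)$, $\bi=1221$ and $\bm=(-1,1,0,0)$. Here $\RR\cong\PP^1$, and $L_\bm=\OO(D_2)$ has degree one on it. There is only one standard tableau of shape $\bm$, given by $c(T)=(0,1,0,0)$, so the restriction map is not surjective.

We have $N(\bm)=1$ and $\bm+\br=(-1,1,1,1)$. For a tableau of this shape with $c(T)=c$, the rules give
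\begin{align*}
o(T)&=\bigl(\min(c_1,\,c_2+c_3-c_4-1),\ \min(c_2,\,1-c_3),\ c_3,\ c_4\bigr),\\
\delta(T)&=\bigl(c_2+c_3-c_1-2c_4,\ 2+c_4-c_2-2c_3,\ 1+c_4-c_3,\ 1-c_4\bigr).
\end{align*}
A standard $T$ is $w_0$-standard when $\delta_1=\delta_4=0$ and $\delta_2\delta_3=0$. As expected, there are two solutions, $c=(1,3,0,1)$ and $c=(0,1,1,1)$. In particular, the bound $N(\bm)$ cannot be lowered in this example.
\end{Ex}

Finally, consider a Richardson variety $X=X_y\cap X^v$, with $v\le y$. Choose reduced expressions $y=s_{i_1}\cdots s_{i_d}$ and $w_0v=s_{i_r}\cdots s_{i_{d+1}}$. Then $w=w_0$, and $\proj_d:\RR\to X$ is a desingularization \cite[Proposition~1.3]{Ba}.

\begin{Cor}\label{richardson}
Let $\LL$ be any line bundle on $X$, and write $\proj_d^*\LL=(L_\bm)_{|\RR}$. The $w_0$-standard monomials of shape $\bm+N(\bm)\br$, divided by $p_{w_0}^{N(\bm)}$, form a basis of $H^0(X,\LL)$.

If $\LL=\LL_\lambda$ for an arbitrary weight $\lambda$, one may take $m_j=\langle\lambda,\al_{i_j}^\vee\rangle$ when $j\le d<j^+$, and $m_j=0$ otherwise. In particular, $\dim H^0(X,\LL_\lambda)$ is independent of the characteristic.
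\end{Cor}

\begin{proof}
The variety $X$ is normal \cite[Lemma~1]{BL}, so $H^0(X,\LL)=H^0(\RR,\proj_d^*\LL)$. Apply Theorem~\ref{main}(3).
\end{proof}

\begin{Rem}
The tableaux and the vanishing criterion are given by closed rules. The columns $\ka$ and the sections $p_\ka$, on the other hand, result from a finite computation for each word, and we have no closed formula for them. We also make no claim about higher cohomology, or about the fibres of $\proj_r$ over points outside $C_w$.
\end{Rem}

\end{document}
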